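\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{const}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\subset}{\subseteq}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathbb{B}}
\newcommand\Inj{\mathrm{Inj}}
\newcommand\Pair{\mathrm{Pair}}
\newcommand\Prob{\mathrm{Prob}}
\newcommand{\set}[2]{\left\{#1:\,#2\right\}}
\newcommand{\seqq}[2]{\left\langle #1:\,#2\right\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}

\title[Linear orders on quotients]{Ergodicity and linear orders on the quotients of countable equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

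\begin{abstract}
We show that, over $\mathrm{ZF+DC}$, an injection of $\R/\Q$ into $\R$ does not yield a linear order on the quotient of every countable Borel equivalence relation. In our model, the orbit space of the Bernoulli shift of a countable group is linearly orderable off a null set exactly when the group is amenable. We also separate the treeable relations from the universal one, and obtain continuum many independent principles of this kind.

The same construction gives a model of $\mathrm{ZF+DC}$ in which every set is linearly orderable and Lebesgue measure has a total, finitely additive, isometry invariant extension in every dimension. So the ordering principle does not imply the Banach--Tarski paradox.

The proofs develop Shani's method of separating choice principles by ergodicity in random real extensions. No large cardinals are used.
\end{abstract}

\maketitle

\section{Introduction}

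Let $E$ be a Borel equivalence relation on an uncountable standard Borel space $X$, and let $X/E$ be the set of its classes. We call $E$ \textbf{countable} if all of its classes are countable. For a relation $F$ on $Y$, write $E\leq_B F$ if some Borel map $X\to Y$ induces an injection $X/E\to Y/F$.

A countable Borel equivalence relation is \textbf{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes, and \textbf{treeable} if its classes are the components of an acyclic Borel graph. Every hyperfinite relation reduces to $E_0$, eventual equality on $2^\omega$, which is bireducible with the Vitali relation on $\R$ \cite{DJK94}. There is a $\leq_B$-largest treeable relation $E_{\infty T}$, and a $\leq_B$-largest countable relation $E_\infty$ \cite{JKL02}.

Without the axiom of choice, the quotients of these relations need not have the cardinality of $\R$, and need not be linearly orderable.

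\begin{defn}
$\Inj[E]$ is the statement that $X/E$ injects into $\R$. $\Pair[E]$ is the statement that the family of two-element subsets of $X/E$ has a choice function.
\end{defn}

An injection into $\R$ gives a linear order, and a linear order gives $\Pair[E]$. Both principles pass from $F$ to $E$ when $E\leq_B F$. By a classical observation of Sierpi\'nski, even $\Pair[E_0]$ produces a nonmeasurable set.

Larson and Zapletal \cite{LZ20} developed a general theory of such principles over $\mathrm{ZF+DC}$. They force $\Inj[E]$, or a linear order on $X/E$, over the Solovay model, and separate the resulting statements from many other consequences of choice. To our knowledge, however, these principles have not been separated for any two nonsmooth countable relations. The basic problem is:
\begin{quote}
\emph{Over $\mathrm{ZF+DC}$, does $\Inj[E_0]$ imply $\Inj[E]$ for every countable Borel equivalence relation $E$?}
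\end{quote}
We show that it does not even imply $\Pair[E]$.

\subsection{Linear orders and amenability}

A countable group $\Gamma$ acts on $2^\Gamma$ by the shift, preserving the fair coin measure. For infinite $\Gamma$, let $E(\Gamma)$ be the orbit equivalence relation on the free part of this action, which is conull.

\begin{thm}\label{thm;amenable}
If $\mathrm{ZF}$ is consistent, then so is $\mathrm{ZF+DC}+\Inj[E_0]$ together with the statement that, for every countable group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is amenable;
\item for some invariant conull Borel set $X\subset 2^\Gamma$, the orbit space $X/\Gamma$ injects into $\R$;
\item for some invariant conull Borel set $X\subset 2^\Gamma$, the two-element subsets of $X/\Gamma$ have a choice function.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor;turing}
It is consistent with $\mathrm{ZF+DC}$ that $\R/\Q$ injects into $\R$, while the quotients of $E_{\infty T}$, of $E_\infty$ and of Turing equivalence are not linearly orderable.
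\end{cor}

\subsection{Beyond the hyperfinite relations}

\begin{defn}
Let $F$ be a countable Borel equivalence relation on $Y$. A countable group $\Gamma$ is \textbf{$F$-rigid} if the following holds for every ergodic measure preserving action of $\Gamma$ on a standard probability space $Z$. If $f\colon Z\to Y$ is Borel and $f(\gamma z)\mathrel{F}f(z)$ for all $\gamma$ and almost all $z$, then $f$ sends a conull set into one $F$-class.
\end{defn}

\begin{thm}\label{thm;rigid}
Let $F$ be a countable Borel equivalence relation, coded by a real $r$. A generic extension of $L[r]$ has an inner model of $\mathrm{ZF+DC}+\Inj[F]$ in which $\Pair[E(\Gamma)]$ fails for every infinite $F$-rigid group $\Gamma$.
\end{thm}

For a nonempty set $S$ of odd primes, let $\Gamma_S=\mathrm{SO}_7(\Z[S^{-1}])$. These are the groups used by Adams and Kechris \cite{AK00}.

\begin{cor}\label{cor;rigid}
\begin{enumerate}
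\item Over $\mathrm{ZF+DC}$, $\Inj[E_{\infty T}]$ does not imply $\Pair[E_\infty]$.
\item For every nonempty set $T$ of odd primes there is a model of $\mathrm{ZF+DC}$ in which $\Inj[E(\Gamma_S)]$ holds whenever $S\subset T$, and $\Pair[E(\Gamma_S)]$ fails whenever $S\not\subset T$.
\end{enumerate}
\end{cor}

\subsection{The ordering principle and the Banach--Tarski paradox}

The \textbf{ordering principle} says that every set is linearly orderable. It follows from the \textbf{Kinna--Wagner principle}, which says that every set injects into the power set of an ordinal.

The Banach--Tarski paradox follows from the Hahn--Banach theorem \cite{Paw91}, and by a theorem of Pruss \cite{Pru14} it follows if every partial order extends to a linear order. It is natural to ask whether the mere existence of linear orders is enough.

Solovay's model with a total invariant extension of Lebesgue measure (see \cite{Sac69,PS77}) has nonmeasurable sets and no paradox, but it was not designed to order any quotient. In the other direction, Zapletal \cite{Zap26} recently obtained $\mathrm{DC}$ and the Boolean prime ideal theorem without a Vitali set. This answers the question from \cite{KZ26} of whether $\mathcal P(\R)$ can be linearly ordered without a Vitali set. The prime ideal theorem implies Hahn--Banach, so the paradox holds in that model.

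\begin{thm}\label{thm;BT}
If $\mathrm{ZF}$ is consistent, then so is $\mathrm{ZF+DC}$ together with:
\begin{enumerate}
\item the Kinna--Wagner principle;
\item for every $n$, Lebesgue measure extends to a finitely additive, isometry invariant measure defined on all subsets of $\R^n$.
\end{enumerate}
In particular, $\mathrm{DC}$ and the ordering principle do not imply the Banach--Tarski paradox in any dimension.
\end{thm}

\subsection{Random labels}

Our starting point is an idea of Shani \cite[Sections 3 and 5]{Sha19}. He adds a sequence of random reals and passes to the model which remembers only their equivalence classes. Every set in that model has a bounded support, and ergodicity on the coordinates outside the support restricts what can be defined. In this way he shows that if $E$ is strongly ergodic with respect to $F$, then choice for countable sequences of $F$-classes does not imply choice for countable sequences of $E$-classes. Those principles follow from $\mathrm{DC}$, so his models cannot satisfy it.

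We keep the random reals, the supports and the use of ergodicity, and in addition give each $F$-class an independent random label. The labels are new reals, so their classes must be labelled too, and the process is iterated. The difficulty is that each round creates new homomorphisms to $F$, about which the strong ergodicity of the original action says nothing. Section~\ref{sec;towers} shows that ergodicity survives all the rounds. Its main step, Proposition~\ref{prop;solid}, extends to transfinite towers the theorem of Chifan and Ioana \cite{CI10} on subrelations of Bernoulli shifts. Like their proof, it follows Popa's spectral gap strategy \cite{Pop08}.

The models are built in Section~\ref{sec;models}. In Section~\ref{sec;BT} we label sets of reals instead of classes. Adding orderings in stages goes back to Pincus \cite{Pin77}, and obtaining a measure in a random extension from a ground model ultrafilter goes back to Solovay \cite{Sol71}.

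\section{Preliminaries}\label{sec;prelim}

The ground model is $V=L[r]$ for a real $r$, so $\mathrm{GCH}$ holds. Let $\kappa=\omega_2$. Given $\theta_\xi\in\{0,\omega_1\}$ for $\xi<\kappa$, let $\B_\beta$, for $\beta\leq\kappa$, be the measure algebra of the product
\[
\prod_{\xi<\beta}\left(2^\omega\times(2^\omega)^{\theta_\xi}\right).
\]
Denote its measure by $P$ and its generic point by $\seqq{(x_\xi,y_\xi)}{\xi<\beta}$. Let $M_\beta$ be the extension of $V$ by this point, and let $M=M_\kappa$.

\begin{fact}[see \cite{Kun84}]\label{fact;random}
\begin{enumerate}
\item $\B_\beta$ is ccc. Each of its elements, and each name for a real, depends on countably many coordinates. So if $\beta$ has uncountable cofinality, every real of $M_\beta$ lies in an earlier model.
\item For $\beta<\kappa$, $|\B_\beta|\leq\aleph_1$ and $\mathrm{CH}$ holds in $M_\beta$.
\item For $\alpha<\beta$, $M_\beta$ is an extension of $M_\alpha$ by the measure algebra on the remaining coordinates, computed in $M_\alpha$.
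\end{enumerate}
\end{fact}

For $p\in M$, let $N(p)$ be the class of sets which are hereditarily definable in $M$ from $p$, ordinals and reals. It is a transitive model of $\mathrm{ZF}$ with the same reals as $M$. There is a surjection $\Phi\colon\mathrm{Ord}\times2^\omega\to N(p)$ which is definable in $M$ from $p$.

\begin{fact}[Folklore]\label{fact;DC}
$N(p)$ satisfies $\mathrm{DC}$.
\end{fact}
\begin{proof}
By the ccc, every countable set of ordinals in $M$ is covered by a countable set in $V$. So every $\omega$-sequence of ordinals is definable from an ordinal and a real. Using $\Phi$, it follows that $N(p)$ is closed under $\omega$-sequences in $M$.
\end{proof}

Amenability of a countable group is absolute between these models. So is $F$-rigidity. Indeed, replacing $f$ by the law of $\seqq{f(\gamma z)}{\gamma\in\Gamma}$ turns rigidity into a $\mathbf{\Pi}^1_1$ statement about ergodic shift invariant measures on $Y^\Gamma$.

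Let $I$ be a countable set and give $2^I$ the fair coin measure. The functions $\chi_S(y)=(-1)^{\sum_{i\in S}y(i)}$, for finite $S\subset I$, form an orthonormal basis of $L^2(2^I)$. For $0<\varrho<1$ let $T_\varrho h(y)$ be the expectation of $h(y')$, where $y'$ is obtained from $y$ by flipping each bit independently with probability $(1-\varrho)/2$. Then $T_\varrho\chi_S=\varrho^{|S|}\chi_S$.

\begin{fact}[Bonami \cite{Bon70}]\label{fact;bonami}
$\|T_\varrho h\|_2\leq\|h\|_{1+\varrho^2}$ for all $h\in L^2(2^I)$.
\end{fact}

\subsection{Notation}
A \textbf{system} is a standard probability space $(Z,\nu)$ with a measure preserving Borel action of the countable group $\Gamma$. Invariant null sets are discarded without comment. For a factor map $W\to Z$, we write $P_z$ for the conditional measure on the fiber over $z$, and $\|\cdot\|_z$ for the norm of $L^2(P_z)$. The set $\Prob(\Gamma)\subset\ell^1(\Gamma)$ of probability vectors carries the left translation action. We fix an enumeration of $\Gamma$, to which the word ``first'' refers. The relation $F$ is taken to live on $2^\omega$.

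\section{Ergodicity for towers of Bernoulli extensions}\label{sec;towers}

This section takes place in $\mathrm{ZFC}$. A \textbf{bundle} over a system $Z$ is a standard Borel $\Gamma$-space $I$ with an equivariant, countable-to-one Borel map to $Z$. Its fibers are denoted $I_z$. The \textbf{Bernoulli extension} $2^I$ is the system of pairs $(z,y)$ with $y\in2^{I_z}$. It has the fair coin measure on each fiber, and the action is $\gamma(z,y)=(\gamma z,y\circ\gamma^{-1})$.

We need two kinds of bundles. The \textbf{free bundle} is $Z\times\Gamma$ with the diagonal action. Given a countable family $c=(c_k)$ of Borel maps $Z\to2^\omega$, the \textbf{class bundle} $I[c]$ consists of the pairs $(z,C)$ such that $C=[c_k(\delta z)]_F$ for some $k$ and some $\delta\in\Gamma$. The action is $\gamma(z,C)=(\gamma z,C)$. Representing $C$ by the first suitable pair $(k,\delta)$ makes $I[c]$ a standard Borel space.

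\begin{defn}
A \textbf{tower} over $Z$ is a sequence of systems $\seqq{Z_\beta}{\beta\leq\lambda}$, with $\lambda<\omega_1$ and $Z_0=Z$, which takes inverse limits at limit stages and has $Z_{\beta+1}=2^{I^\beta}$ for a bundle $I^\beta$ over $Z_\beta$. We call $Z_\lambda$ its \textbf{top}.

An \textbf{$F$-tower} is a tower over the one-point system in which each $I^\beta$ is a countable disjoint union of free bundles and of class bundles $I[c]$ such that every $c_k$ has an atomless law.
\end{defn}

\begin{thm}\label{thm;tower}
The top of every $F$-tower is ergodic, provided that either
\begin{enumerate}
\item $F=E_0$ and $\Gamma$ is not amenable, or
\item $\Gamma$ is infinite and $F$-rigid.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm;tower} in case (2)]
Inverse limits preserve ergodicity, so we consider one step $Z\mapsto2^I$ with $Z$ ergodic. Suppose that $\xi$ is a nonconstant bounded invariant function on $2^I$. Write $\xi(z,\cdot)=\sum_S\hat\xi(z,S)\chi_S$, so that $\hat\xi(\gamma z,\gamma S)=\hat\xi(z,S)$. The function $\hat\xi(z,\emptyset)$ is constant. Hence, by ergodicity, for almost every $z$ some nonempty $S$ has a nonzero coefficient.

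Let $K_z$ be the union of the nonempty sets $S$ which maximize $|\hat\xi(z,S)|$. Since the coefficients are square summable, $K_z$ is finite. The sets $K_z$ form an invariant subset $K\subset I$, and they have a constant size $n\geq1$. With the uniform measure on its fibers, $K$ is a system in which every non-null invariant set has measure at least $1/n$. So it has an ergodic component $K'$ of positive measure, and $K'$ lies in one summand of $I$.

If that summand is free, then $K'$ maps equivariantly to $\Gamma$. This gives an invariant probability measure on an infinite group, which is impossible. If the summand is $I[c]$, apply rigidity to a Borel map sending $(z,C)\in K'$ to an element of $C$. We get a class $C_0$ such that $(z,C_0)\in I[c]$ for a non-null set of $z$. As $C_0$ is countable, some $c_k$ has an atom, a contradiction.
\end{proof}

Case (1) requires a stronger inductive hypothesis than ergodicity.

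\begin{defn}
A bundle $I$ is \textbf{amenable} if there are Borel maps $\rho_n\colon I\to\Prob(\Gamma)$ such that $\|\rho_n(\gamma i)-\gamma\rho_n(i)\|_1\to0$ for almost all $z$, all $i\in I_z$ and all $\gamma$. A tower is \textbf{amenable} if all of its bundles are.
\end{defn}

The free bundle is amenable, as witnessed by sending $(z,\delta)$ to the point mass at $\delta$. Amenability is preserved by countable disjoint unions of bundles, and by pulling a bundle back along a factor map.

\begin{lem}\label{lem;fourier}
Let $W$ be the top of an amenable tower over $Z$. Let $\xi\colon W\to\R^d$ be bounded and Borel, with mean zero on almost every fiber. Then there are Borel maps $\sigma_m\colon Z\to\ell^1(\Gamma)$ such that, for almost all $z$ and all $\gamma$, we have $\sigma_m(z)\geq0$, $\|\sigma_m(z)\|_1=\|\xi\|_z^2$, and
\[
\limsup_m\|\sigma_m(\gamma z)-\gamma\sigma_m(z)\|_1\leq\|\xi\circ\gamma-\xi\|_z\left(\|\xi\|_z+\|\xi\|_{\gamma z}\right).
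\]
\end{lem}
\begin{proof}
Let $\xi_\beta$ be the conditional expectation of $\xi$ on $Z_\beta$. By martingale convergence at limit stages, $\xi=\sum_{\beta<\lambda}(\xi_{\beta+1}-\xi_\beta)$, and the sum is orthogonal in $L^2(P_z)$ for almost every $z$. Expand
\[
(\xi_{\beta+1}-\xi_\beta)(u,y)=\sum_{S\neq\emptyset}\hat\xi(\beta,u,S)\chi_S(y),\qquad u\in Z_\beta.
\]
Let $\Omega_z$ be the set of triples $(\beta,u,S)$ where $u\in Z_\beta$ lies over $z$ and $S\subset I^\beta_u$ is finite and nonempty. Give it the conditional measure in $u$, and counting measure in $\beta$ and $S$. By Parseval's identity, $\xi\mapsto\hat\xi$ is an isometry from the mean zero part of $L^2(P_z)$ into $L^2(\Omega_z)$. Each $\gamma$ maps $\Omega_z$ onto $\Omega_{\gamma z}$ preserving the measure, and $\widehat{\xi\circ\gamma}=\hat\xi\circ\gamma$.

Let $\rho^\beta_m$ witness that $I^\beta$ is amenable. For $a=(\beta,u,S)$ let $\rho_m(a)$ be the average of $\rho_m^\beta(i)$ over $i\in S$. Define
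\[
\sigma_m(z)=\int_{\Omega_z}|\hat\xi(a)|^2\rho_m(a)\,da.
\]
Then $\|\sigma_m(z)\|_1=\|\xi\|_z^2$, and $\|\sigma_m(\gamma z)-\gamma\sigma_m(z)\|_1$ is at most
\[
\int_{\Omega_z}\left||\hat\xi(\gamma a)|^2-|\hat\xi(a)|^2\right|da+\int_{\Omega_z}|\hat\xi(a)|^2\,\|\rho_m(\gamma a)-\gamma\rho_m(a)\|_1\,da.
\]
The first integral satisfies the stated bound, by Cauchy--Schwarz. The second tends to $0$, by dominated convergence.
\end{proof}

\begin{cor}\label{cor;ergodic}
If $\Gamma$ is not amenable, then the top of an amenable tower over the one-point system is ergodic.
\end{cor}
\begin{proof}
Otherwise there is a bounded invariant $\xi$ with mean $0$ and norm $1$. The lemma gives $\sigma_m\in\Prob(\Gamma)$ with $\|\sigma_m-\gamma\sigma_m\|_1\to0$ for all $\gamma$. This is Reiter's condition for amenability.
\end{proof}

It remains to show that $E_0$-towers are amenable. A \textbf{subgroupoid} is a Borel set $R\subset\Gamma\times Z$ which contains every $(1,z)$, contains $(\gamma^{-1},\gamma z)$ whenever it contains $(\gamma,z)$, and contains $(\delta\gamma,z)$ whenever it contains $(\gamma,z)$ and $(\delta,\gamma z)$. The main example is
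\[
R_f=\set{(\gamma,z)}{f(\gamma z)=f(z)},
\]
for a Borel function $f$ on $Z$. Call $R$ \textbf{amenable on} a Borel set $A\subset Z$ if there are Borel maps $\rho_n\colon Z\to\Prob(\Gamma)$ such that, for every $\gamma$,
\[
\|\rho_n(\gamma z)-\gamma\rho_n(z)\|_1\to0
\]
for almost all $z$ with $(\gamma,z)\in R$ and $z,\gamma z\in A$. Since we may pass to a subsequence, convergence in measure is enough.

\begin{lem}\label{lem;glue}
\begin{enumerate}
\item If $R$ is amenable on each $A_k$, $k<\omega$, then it is amenable on $\bigcup_kA_k$.
\item If $R_0\subset R_1\subset\cdots$ are amenable on $Z$, then so is $\bigcup_kR_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\rho^k_n$ be witnesses for $A_k$. For $z\in\bigcup_kA_k$, let $k$ be least such that $\delta z\in A_k$ for some $\delta$ with $(\delta,z)\in R$, and let $\delta_z$ be the first such $\delta$. Put $\rho_n(z)=\delta_z^{-1}\rho^k_n(\delta_zz)$. If $(\gamma,z)\in R$, then $z$ and $\gamma z$ have the same $k$. With $\varepsilon=\delta_{\gamma z}\gamma\delta_z^{-1}$ we have $(\varepsilon,\delta_zz)\in R$, and
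\begin{equation}\label{eq;transport}
\|\rho_n(\gamma z)-\gamma\rho_n(z)\|_1=\|\rho^k_n(\varepsilon\delta_zz)-\varepsilon\rho^k_n(\delta_zz)\|_1\to0.
\end{equation}

(2) From the witnesses for $R_k$ choose one, $\rho_k$, whose error on $R_k$ is below $2^{-k}$ for the first $k$ elements of $\Gamma$, outside a set of measure $2^{-k}$. The sequence $(\rho_k)$ works for the union.
\end{proof}

\begin{lem}\label{lem;criterion}
Let $R$ be a subgroupoid and $A\subset Z$ a Borel set. For each $n$, let $W_n$ be the top of an amenable tower over $Z$, and let $g_n\colon W_n\to2^\omega$ be Borel. Assume that
\begin{enumerate}
\item[(a)] $(P_z\times P_z)\set{(w,w')}{g_n(w)=g_n(w')}\to0$ in measure on $A$;
\item[(b)] for every $\gamma$, $P_z\set{w}{g_n(\gamma w)\neq g_n(w)}\to0$ in measure on $\set{z}{(\gamma,z)\in R}$.
\end{enumerate}
Then $R$ is amenable on $A$.
\end{lem}
\begin{proof}
Replacing each $g_n$ by a long enough finite initial segment preserves (a) and (b). So assume that $g_n$ takes its values in the standard basis of some $\R^d$. Let $\xi_n$ be $g_n$ minus its mean on each fiber. Then $1-\|\xi_n\|_z^2$ is the quantity in (a), and $\|\xi_n\circ\gamma-\xi_n\|_z^2$ is at most twice the quantity in (b).

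Apply Lemma~\ref{lem;fourier} to $\xi_n$, and let $\tau_n=\sigma_m$ for a large $m$. We choose $m$ so that the bound of that lemma holds for $\sigma_m$ up to $2^{-n}$, for the first $n$ elements of $\Gamma$, outside a set of measure $2^{-n}$. Then $\|\tau_n(z)\|_1\to1$ in measure on $A$. Also $\|\tau_n(\gamma z)-\gamma\tau_n(z)\|_1\to0$ in measure on $\set{z}{(\gamma,z)\in R}$. Normalizing $\tau_n$ gives the required maps.
\end{proof}

\begin{prop}\label{prop;solid}
Let $(Z,\nu)$ be the top of an amenable tower over the one-point system, and let $f\colon Z\to2^\omega$ be Borel. Then $R_f$ is amenable on
\[
A(f)=\set{z}{\nu(f^{-1}\{f(z)\})=0}.
\]
\end{prop}
\begin{proof}
We use induction on the length $\lambda$ of the tower. If $\lambda=0$, then $A(f)$ is empty. For $\beta<\lambda$, let $z_\beta$ be the image of $z$ in $Z_\beta$, and let $\nu_{z_\beta}$ be the conditional measure on its fiber in $Z$. Put
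\[
A_\beta=\set{z}{\nu_{z_\beta}(f^{-1}\{f(z)\})>0}.
\]

We first check that $R_f$ is amenable on $A(f)\cap A_\beta$. By the Lusin--Novikov theorem \cite[18.10]{Kec95}, there are Borel maps $h_j\colon Z_\beta\to2^\omega$ whose values at $u$ include all atoms of $f_*\nu_u$. So $A(f)\cap A_\beta$ is covered by the sets
\[
A^j=\set{z\in A(f)}{f(z)=h_j(z_\beta)}.
\]
The law of $h_j$ has countably many atoms, and on $A(f)$ the function $f$ takes each of these values on a null set. Hence $z_\beta\in A(h_j)$ for almost all $z\in A^j$. Moreover, if $z,\gamma z\in A^j$ and $(\gamma,z)\in R_f$, then $(\gamma,z_\beta)\in R_{h_j}$. So the witnesses which the inductive hypothesis gives for $h_j$, composed with $z\mapsto z_\beta$, show that $R_f$ is amenable on $A^j$.

By Lemma~\ref{lem;glue}(1), it now suffices to show that $R_f$ is amenable on
\[
A=Z\setminus\bigcup_{\beta<\lambda}A_\beta.
\]
We apply Lemma~\ref{lem;criterion}. Let $D_\gamma=\set{z}{f(\gamma z)\neq f(z)}$.

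\medskip\noindent\textbf{Case 1: $\lambda$ is a limit.} Fix $\beta_n$ increasing to $\lambda$. Let $W_n$ be the system of pairs $(z,z')$ with $z_{\beta_n}=z'_{\beta_n}$, where $z$ and $z'$ are conditionally independent over $Z_{\beta_n}$. Through its first coordinate, $W_n$ is the top of an amenable tower over $Z$, namely the pullback of the part of our tower above $\beta_n$. Let $g_n(z,z')=f(z')$.

The quantity in (b) is $\nu_{z_{\beta_n}}(D_\gamma)$. By martingale convergence it tends to $0$ almost everywhere outside $D_\gamma$. The quantity in (a) is at most the total mass of the atoms of $f_*\nu_{z_{\beta_n}}$, which is
\[
\nu_{z_{\beta_n}}(A_{\beta_n})\leq\nu_{z_{\beta_n}}(Z\setminus A).
\]
This tends to $0$ almost everywhere on $A$, for the same reason.

\medskip\noindent\textbf{Case 2: $\lambda=\beta+1$.} Write $Z=2^I$, where $I$ is an amenable bundle over $Z_\beta$. For $n\geq2$, let $W_n$ be the Bernoulli extension of $Z$ by $n$ disjoint copies of the pullback of $I$. A point $w\in W_n$ consists of $z=(u,y)\in Z$ and of $n$ further bits for each $i\in I_u$. Let $z'=(u,y')$, where $y'$ is obtained from $y$ by flipping those $i$ whose $n$ further bits all equal $1$. The map $w\mapsto z'$ is equivariant. Let $g_n(w)=f(z')$ and $\varrho=1-2^{1-n}$.

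The quantity in (b) is $T_\varrho1_{D_\gamma}(z)$, where $T_\varrho$ acts on each fiber $2^{I_u}$. It tends to $1_{D_\gamma}$ in $L^2(Z)$ as $n\to\infty$, so (b) holds.

For (a), let $z'$ and $z''$ come from two independent points over $z$. The quantity in (a) is at most
\[
T_\varrho1_{Z\setminus A}(z)+(P_z\times P_z)\left(z',z''\in A\text{ and }f(z')=f(z'')\right).
\]
The first term tends to $0$ in measure on $A$. We show that the second vanishes almost everywhere. Fix $n$ and $u$. Partition the part of $A$ lying over $u$ according to the first $k$ bits of $f$, and let $\delta_k$ be the largest $\nu_u$-measure of a cell. Since $A\cap A_\beta=\emptyset$, the law of $f$ on this part of $A$ is atomless, and so $\delta_k\to0$. By Fact~\ref{fact;bonami}, the $\nu_u$-integral of the second term is at most
\[
\sum_{C\text{ a cell}}\|T_\varrho1_C\|_2^2\leq\sum_{C}\nu_u(C)^{2/(1+\varrho^2)}\leq\delta_k^{(1-\varrho^2)/(1+\varrho^2)}.
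\]
The right side tends to $0$ as $k\to\infty$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;tower} in case (1)]
By Corollary~\ref{cor;ergodic}, it is enough to prove by induction on $\beta$ that each $I^\beta$ is amenable. So assume that the tower up to $Z=Z_\beta$ is amenable, and consider a class bundle $I[c]$ in which every $c_k$ has an atomless law.

Let $c_{k,l}(z)$ be $c_k(z)$ with its first $l$ bits deleted. Its law is atomless too, so $R_{c_{k,l}}$ is amenable on $Z$ by Proposition~\ref{prop;solid}. By Lemma~\ref{lem;glue}(2), so is
\[
\bigcup_lR_{c_{k,l}}=\set{(\gamma,z)}{c_k(\gamma z)\mathrel{E_0}c_k(z)}.
\]
Let $\rho^k_n$ be witnesses. For $(z,C)\in I[c]$, let $k$ be least such that $c_k(\delta z)\in C$ for some $\delta$, and let $\delta$ be the first such element. Put $\rho_n(z,C)=\delta^{-1}\rho^k_n(\delta z)$. The number $k$ is the same for $(\gamma z,C)$, and the computation \eqref{eq;transport} shows that these maps witness the amenability of $I[c]$.
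\end{proof}

\section{Symmetric models with labelled equivalence classes}\label{sec;models}

We return to the algebras $\B_\beta$ of Section~\ref{sec;prelim}.

\begin{const}\label{const;labels}
Suppose that for each $\beta<\kappa$ we have a $\B_\beta$-name $\dot H_\beta$ for a set of size $\theta_\beta$. Choose a $\B_\beta$-name $\dot e_\beta$ for a bijection from $\dot H_\beta$ to $\theta_\beta$. The \textbf{label} of $a\in H_\beta$ is the real
\[
J_\beta(a)=y_\beta(e_\beta(a)).
\]
Let $J=\seqq{(2^\omega\cap M_\beta,\,J_\beta)}{\beta<\kappa}$.
\end{const}

By genericity, distinct pairs $(\beta,a)$ receive distinct labels. The parameter $J$ records neither the reals $x_\beta$ nor the enumerations $e_\beta$, and this leaves room for symmetries. Below, an equation between names means that the equality is forced.

\begin{lem}\label{lem;lift}
Let $\pi$ be a measure preserving automorphism of $\B_\beta$ with $\pi\dot H_\beta=\dot H_\beta$. Let $\dot t$ be a $\B_\beta$-name for a measure preserving Borel automorphism of $2^\omega$. Then $\pi$ extends uniquely to a measure preserving automorphism $\pi^+$ of $\B_{\beta+1}$ such that
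\[
\pi^+\dot x_\beta=\dot t(\dot x_\beta)\qquad\text{and}\qquad\pi^+\dot J_\beta=\dot J_\beta.
\]
\end{lem}
\begin{proof}
Let $\pi_0$ be the extension of $\pi$ which fixes $\dot x_\beta$ and $\dot y_\beta$. Since $\pi\dot H_\beta=\dot H_\beta$, the $\B_\beta$-name $\dot\sigma=\dot e_\beta\circ(\pi\dot e_\beta)^{-1}$ denotes a permutation of $\theta_\beta$. In $M_\beta$, the map $(x,y)\mapsto(t(x),y\circ\sigma)$ preserves the product measure. By Fubini's theorem it gives a measure preserving automorphism $\tau$ of $\B_{\beta+1}$, equal to the identity on $\B_\beta$, with $\tau\dot x_\beta=\dot t(\dot x_\beta)$ and $\tau\dot y_\beta=\dot y_\beta\circ\dot\sigma$. Put $\pi^+=\tau\pi_0$. Then
\[
\pi^+\dot J_\beta=\dot y_\beta\circ\dot\sigma\circ\pi\dot e_\beta=\dot J_\beta.
\]
Uniqueness holds because $\dot y_\beta=\dot J_\beta\circ\dot e_\beta^{-1}$, so the requirements determine the images of all the coordinates.
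\end{proof}

At a limit stage, the union of the earlier algebras is dense in the measure metric. So a coherent sequence of measure preserving automorphisms extends uniquely. An automorphism of $\B_\kappa$ built from such steps maps each $\B_\beta$ onto itself, and therefore fixes $\dot J$. By Fact~\ref{fact;random}(3), all of this also applies with any $M_\alpha$ as the ground model.

Now fix a countable Borel equivalence relation $F$ coded in $V$. By the Lusin--Novikov theorem and absoluteness, an $F$-class which meets $M_\beta$ belongs to $M_\beta$. Let $H_\beta$ be the set of $F$-classes which belong to $M_\beta$ and to no earlier model.

If $\beta$ has cofinality $\omega_1$, then $H_\beta$ is empty, and we take $\theta_\beta=0$. In all other cases $|H_\beta|=\aleph_1$, and we take $\theta_\beta=\omega_1$. To see this, note that it is clear for $\beta=0$. For other such $\beta$, the model $M_\beta$ has a real $s$ which is in no earlier model: either $x_{\beta-1}$, or a code for the $x_\xi$ along a cofinal $\omega$-sequence from $V$. The joins of $s$ with the reals of $V$ are new as well.

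Carry out Construction~\ref{const;labels} and let $N_F=N(J)$. This is a model of $\mathrm{ZF+DC}$. Every $F$-class lies in exactly one $H_\beta$, so $\bigcup_\beta J_\beta$ witnesses $\Inj[F]$ in $N_F$.

\begin{thm}\label{thm;nopairs}
Let $\Gamma$ be a countable group in $N_F$ which satisfies (1) or (2) of Theorem~\ref{thm;tower}. Let $X\subset2^\Gamma$ be an invariant conull Borel set. Let $E$ be a Borel equivalence relation on $X$ which contains the orbit equivalence relation and has null classes. Then $\Pair[E]$ fails in $N_F$.
\end{thm}

Towards a contradiction, suppose that a formula $\varphi$ defines a choice function for pairs of $E$-classes from $J$, some ordinals and a real $s$. We may assume that $\Gamma$ is coded by a real. Choose $\alpha<\kappa$ of cofinality $\omega_1$ such that $M_\alpha$ contains $s$ and codes for $\Gamma$, $X$ and $E$.

From now on the ground model is $M_\alpha$, and $\B$ is the measure algebra on the coordinates from $\alpha$ onwards. Since $H_\alpha$ is empty, no class of $M_\alpha$ is labelled at any of these stages. This is the reason for the choice of cofinality.

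Identify $2^\omega$ with $2^\Gamma\times2^\Gamma$, on which $\Gamma$ acts diagonally. The name $\dot H_\beta$ is fixed by every automorphism which preserves the algebras of all stages up to $\beta$. So Lemma~\ref{lem;lift} gives measure preserving automorphisms $\pi_\gamma$ of $\B$ with
\[
\pi_\gamma\dot J=\dot J\qquad\text{and}\qquad\pi_\gamma\dot x_\beta=\gamma^{-1}\dot x_\beta\quad\text{for all }\beta\geq\alpha.
\]
By uniqueness, $\gamma\mapsto\pi_\gamma$ is an action.

\begin{prop}\label{prop;zeroone}
If $b\in\B$ is fixed by every $\pi_\gamma$, then $b$ is $0$ or $1$.
\end{prop}
\begin{proof}
For $\beta\geq\alpha$ and $i<\theta_\beta$, choose a name $\dot c_{\beta,i}$, depending only on the stages below $\beta$, for an element of the class $e_\beta^{-1}(i)$. Thus $y_\beta(i)=J_\beta([c_{\beta,i}]_F)$. Choose a countable set $D$ of coordinates which supports $b$ and is closed in the following sense: if $y_\beta(i)$ is in $D$, then $\dot c_{\beta,i}$ is supported by the coordinates of $D$ below stage $\beta$. Let $S$ be the set of stages which occur in $D$.

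For $\beta\leq\kappa$, consider the random variables
\[
\dot x_\xi\quad(\xi\in S\cap\beta),\qquad\dot J_\xi([\pi_\gamma\dot c_{\xi,i}]_F)\quad(\xi\in S\cap\beta,\ y_\xi(i)\text{ in }D,\ \gamma\in\Gamma).
\]
Let $Z_\beta$ be the space of their values, with their joint law. The action shifts the variables of the first kind and permutes those of the second kind, so $Z_\beta$ is a system. The variables include all coordinates of $D$ below stage $\beta$. Hence $b$ is represented by an invariant subset of $Z_\kappa$.

Let $\beta\in S$. For $y_\beta(i)$ in $D$, the name $\dot c_{\beta,i}$ is given by a Borel function $c_i$ on $Z_\beta$, and $\pi_\gamma\dot c_{\beta,i}$ is given by $c_i\circ\gamma^{-1}$. It is forced that $\dot c_{\beta,i}\notin M_\alpha$, so $c_i$ has an atomless law.

Condition on all the coordinates below stage $\beta$. Then $x_\beta$ and the labels of the distinct classes among the $[c_i(\gamma^{-1}z)]_F$ are independent and uniformly distributed. This conditional law depends only on $z\in Z_\beta$. Therefore $Z_{\beta+1}$ is the Bernoulli extension of $Z_\beta$ by two copies of the free bundle and $\omega$ copies of $I[c]$, one for each bit of a label.

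Listing these systems along $S$, we see that $Z_\kappa$ is the top of an $F$-tower. It is ergodic by Theorem~\ref{thm;tower}, applied in $M_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;nopairs}]
Write $x_\alpha=(u,v)$. It is forced that $u$ and $v$ are $E$-inequivalent elements of $X$. Let $b_0\in\B$ be the truth value of the statement
\begin{quote}
$\varphi$ defines a choice function for pairs of $E$-classes, and this function selects $[u]_E$ from $\{[u]_E,[v]_E\}$.
\end{quote}
Define $b_1$ in the same way, with $[v]_E$ selected. Then $b_0\wedge b_1=0$, and $b_0\vee b_1\neq0$ by the choice of $\varphi$.

Lemma~\ref{lem;lift} gives a measure preserving automorphism which exchanges $\dot u$ and $\dot v$ and fixes $\dot J$. It exchanges $b_0$ and $b_1$, so $0<P(b_0)\leq1/2$. On the other hand, each $\pi_\gamma$ fixes $\dot J$, $[\dot u]_E$ and $[\dot v]_E$, and hence fixes $b_0$. This contradicts Proposition~\ref{prop;zeroone}.
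\end{proof}

Theorem~\ref{thm;rigid} follows at once, with the model $N_F$.

\begin{proof}[Proof of Theorem~\ref{thm;amenable} and Corollary~\ref{cor;turing}]
Use $N_{E_0}$, with $V=L$. If $\Gamma$ is amenable, then by the Ornstein--Weiss theorem \cite{OW80} its shift is hyperfinite on an invariant conull Borel set, and so reduces to $E_0$ there. The set and the reduction are coded by reals of $M$, so they belong to $N_{E_0}$. Thus (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm;nopairs}.

For the corollary, take the free group $\mathbb F_2$. The relation $E(\mathbb F_2)$ is treeable, so it reduces to $E_{\infty T}$ and to $E_\infty$. Under a computable identification of $\mathbb F_2$ with $\omega$, Turing equivalence contains the orbit equivalence relation of the shift. So Theorem~\ref{thm;nopairs} applies to it as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor;rigid}]
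(1) A group with property (T) is $F$-rigid for every treeable $F$. This is \cite[Theorem 10.5]{HK96}, which builds on \cite{AS90}. Apply Theorem~\ref{thm;rigid} to $E_{\infty T}$ and $\mathrm{SL}_3(\Z)$.

(2) We use the following consequence of Zimmer's superrigidity theorem from \cite[Sections 3 and 4]{AK00}. If $p\notin T$ is an odd prime, then every Borel cocycle from an ergodic probability measure preserving action of $\Gamma_{\{p\}}$ into $\Gamma_T$ is cohomologous to a cocycle into a finite subgroup.

A homomorphism $f$ into the free action of $\Gamma_T$ determines such a cocycle. So, after moving each $f(z)$ within its class, the orbit of $f(z)$ under some finite subgroup is an invariant function of $z$. By ergodicity it is constant. Thus $\Gamma_{\{p\}}$ is $E(\Gamma_T)$-rigid.

If $\Delta\leq\Gamma$ are infinite groups, then extension by zero reduces $E(\Delta)$ to $E(\Gamma)$. Apply Theorem~\ref{thm;rigid} to $F=E(\Gamma_T)$. If $S\subset T$, then $E(\Gamma_S)\leq_BF$. Otherwise $E(\Gamma_{\{p\}})\leq_BE(\Gamma_S)$ for any $p\in S\setminus T$.
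\end{proof}

\begin{remark}
These models contain no transversal for $E_0$. Suppose that one is defined from $J$ and parameters in $M_\alpha$. For each finitely supported $d\in2^\omega$, consider the event that the definition gives a transversal and that it contains $x_\alpha+d$. These events are disjoint, they have equal measure by Lemma~\ref{lem;lift}, and their union is nonzero, which is impossible. Our method therefore leaves open whether, over $\mathrm{ZF+DC}$, a transversal for $E_0$ yields one for $E_\infty$.
\end{remark}

\section{Applications to the Banach--Tarski paradox}\label{sec;BT}

We now prove Theorem~\ref{thm;BT} by labelling sets of reals. Let $V=L$ and $\theta_\beta=\omega_1$ for all $\beta$.

For $\alpha<\kappa$ there are at most $\aleph_1$ nice $\B_\alpha$-names for reals. A subset of $2^\omega\cap M_\alpha$ in $M$ is named by a function from these names into $\B_\kappa$. There are $\aleph_2$ such functions, and the range of each lies in some $\B_\beta$ with $\beta<\kappa$. So we can fix $\B_\beta$-names $\dot A_\beta$, for $\beta<\kappa$, such that every set in $M$ which is contained in some $2^\omega\cap M_\alpha$ is the value of some $\dot A_\beta$.

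By recursion we define the names $\dot H_\beta$ together with automorphisms $\pi_{\alpha,\dot t}$. Here $\alpha<\kappa$, and $\dot t$ is a nice $\B_\alpha$-name for a code of a measure preserving Borel automorphism of $2^\omega$.

At stage $\beta$, the maps $\pi_{\alpha,\dot t}$ with $\alpha<\beta$ have been defined on $\B_\beta$. They generate a group $\mathcal G_\beta$ of size at most $\aleph_1$. Let $\dot H_\beta$ be the canonical name for
\[
\omega_1\cup\set{\pi\dot A_\beta}{\pi\in\mathcal G_\beta}.
\]
It is $\mathcal G_\beta$-invariant and names a set of size $\aleph_1$. Define $\dot J_\beta$ as in Construction~\ref{const;labels}. Using Lemma~\ref{lem;lift}, extend each earlier $\pi_{\alpha,\dot t}$ so that it fixes $\dot x_\beta$ and $\dot J_\beta$. Let $\pi_{\beta,\dot t}$ be the extension of the identity of $\B_\beta$ which sends $\dot x_\beta$ to $\dot t(\dot x_\beta)$ and fixes $\dot J_\beta$.

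In the end, $\pi_{\alpha,\dot t}$ is a measure preserving automorphism of $\B_\kappa$. It is the identity on $\B_\alpha$, it sends $\dot x_\alpha$ to $\dot t(\dot x_\alpha)$, and it fixes $\dot J$ and every other $\dot x_\beta$.

Fix in $V$ an ultrafilter $\mathcal U$ on $\kappa$ which contains all final segments. For a name $\dot A$ for a subset of $2^\omega$, let
\[
f_{\dot A}=\lim_{\beta\to\mathcal U}1_{\bv{\dot x_\beta\in\dot A}},
\]
where the limit is taken in the weak topology of $L^2(\B_\kappa)$. It exists by weak compactness and takes values in $[0,1]$, so it names a real.

If $b$ forces $\dot A=\dot A'$, then $f_{\dot A}=f_{\dot A'}$ on $b$. If $b$ forces that $\dot A$ and $\dot A'$ are disjoint, then $f_{\dot A\cup\dot A'}=f_{\dot A}+f_{\dot A'}$ on $b$. So $\dot A\mapsto f_{\dot A}$ defines a name $\dot\mu$ for a finitely additive probability measure on all subsets of $2^\omega$ in $M$. Each $\pi=\pi_{\alpha,\dot t}$ acts unitarily on $L^2(\B_\kappa)$ and fixes $\dot x_\beta$ for $\beta>\alpha$. Hence $\pi f_{\dot A}=f_{\pi\dot A}$, and so $\pi\dot\mu=\dot\mu$.

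Let $N=N(\langle J,\mu\rangle)$. It satisfies $\mathrm{ZF+DC}$ and contains the restriction of $\mu$ to its own sets.

\begin{lem}\label{lem;KW}
The Kinna--Wagner principle holds in $N$.
\end{lem}
\begin{proof}
For $A\subset2^\omega$ and $\alpha<\kappa$, let $\beta(A,\alpha)$ be the least $\beta$ with $A\cap M_\alpha\in H_\beta$. Consider the map
\[
A\mapsto\seqq{\left(\beta(A,\alpha),\,J_{\beta(A,\alpha)}(A\cap M_\alpha)\right)}{\alpha<\kappa}.
\]
It is definable from $J$. It is injective, because each $J_\beta$ is injective and every real lies in some $M_\alpha$. Its values can be coded as subsets of $\kappa$. So in $N$, the set $\mathcal P(2^\omega)$ injects into $\mathcal P(\kappa)$.

Now let $Y\in N$, and let $\Phi$ be as in Section~\ref{sec;prelim}. For $a\in Y$, let $\xi_a$ be the least ordinal for which $B_a=\set{s}{\Phi(\xi_a,s)=a}$ is nonempty. The map $a\mapsto(\xi_a,B_a)$ is injective and belongs to $N$. So $Y$ injects into $\eta\times\mathcal P(\kappa)$ for some ordinal $\eta$, and hence into the power set of an ordinal.
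\end{proof}

\begin{lem}\label{lem;measure}
The measure $\mu$ agrees with the fair coin measure $\nu$ on Borel sets. If $A\in N$ and $t$ is a $\nu$-preserving Borel automorphism of $2^\omega$, then $\mu(t^{-1}A)=\mu(A)$.
\end{lem}
\begin{proof}
Every $b\in\B_\kappa$ lies in $\B_\beta$ for all large $\beta$. Suppose that $\dot A$ is given by a $\B_\alpha$-name for a Borel code. For $\beta\geq\alpha$ and $b\in\B_\beta$, Fubini's theorem gives
\[
P(b\wedge\bv{\dot x_\beta\in\dot A})=\int_b\nu(\dot A)\,dP.
\]
Hence $f_{\dot A}=\nu(\dot A)$.

Now let $A\in N$, and let $\dot A$ be the name given by a definition of $A$ from $J$, $\mu$, ordinals and a real $s$. Choose $\alpha$ such that $s$ and $t$ have $\B_\alpha$-names. For $\beta\geq\alpha$, the automorphism $\pi_{\beta,\dot t}$ fixes $\dot A$ and every $b\in\B_\beta$. Since it preserves $P$,
\[
P(b\wedge\bv{\dot x_\beta\in\dot A})=P(b\wedge\bv{\dot t(\dot x_\beta)\in\dot A}).
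\]
Taking the limit along $\mathcal U$ gives $\int_bf_{\dot A}\,dP=\int_bf_{\dot t^{-1}\dot A}\,dP$ for every $b$. So $f_{\dot A}=f_{\dot t^{-1}\dot A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;BT}]
Part (1) is Lemma~\ref{lem;KW}. For part (2), work in $N$ and let $Q=[0,1)^n$. Any two atomless standard Borel probability spaces are Borel isomorphic \cite[17.41]{Kec95}. So Lemma~\ref{lem;measure} gives a finitely additive measure $\mu_Q$ on $\mathcal P(Q)$ which extends Lebesgue measure and is invariant under all measure preserving Borel automorphisms of $Q$.

Suppose that $B\subset Q$ is a Borel set of measure less than $1$, and that $g$ is an isometry with $gB\subset Q$. Applying the same isomorphism theorem to the complements of $B$ and $gB$, we extend $g\restriction B$ to such an automorphism. Hence $\mu_Q(gA)=\mu_Q(A)$ for all $A\subset B$.

For bounded $A\subset\R^n$, put
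\[
m(A)=\sum_{v\in\Z^n}\mu_Q((A-v)\cap Q).
\]
Given an isometry $g$, we can cover $A$ by finitely many disjoint Borel sets $B$ of measure less than $1$, such that each of $B$ and $gB$ lies in one integer translate of $Q$. By the previous paragraph, $m(gA)=m(A)$.

For arbitrary $A$, let $m(A)$ be the supremum of $m$ over the bounded subsets of $A$. Then $m$ is finitely additive and isometry invariant, and it extends Lebesgue measure. A ball has finite positive measure, so it is not equidecomposable with two disjoint copies of itself.
\end{proof}

\end{document}
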